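\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{prop}{Proposition}
\numberwithin{prop}{section}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inndiag}{\operatorname{Inndiag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{\mathbf X}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}

\begin{document}

\title[On locally finite groups isospectral to simple groups]{On the structure of locally finite groups isospectral to simple groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two periodic groups are isospectral if their elements have the same set of orders. It is now known that, apart from an explicit list of exceptions, a group isospectral to a finite simple group $L$ lies between $L$ and $\Aut L$, provided it is locally finite. We extend this theorem to infinite simple groups. Let $L$ be a simple group of Lie type with Weyl group $W$ over an infinite locally finite field $F$. Suppose that $F$ has an extension of degree $|W|$ and that $L$ is not $S_4(F)$, $S_8(F)$ or $O_9(F)$. We prove that every locally finite group isospectral to $L$ is an almost simple group with socle $L$, and that there are only finitely many such groups. The rank and the characteristic are arbitrary, and neither hypothesis can be omitted.
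\end{abstract}

\maketitle

\section{Introduction}

The {\em spectrum} $\omega(G)$ of a periodic group $G$ is the set of the orders of its elements, and two groups with equal spectra are {\em isospectral}. V.\,D. Mazurov conjectured that a finite group isospectral to a sufficiently large finite simple group $L$ must be almost simple with socle $L$. The proof was completed by Grechkoseeva and Vasil'ev \cite[Theorem 1]{GV}, whose theorem covers, in particular, all classical groups of dimension greater than $60$. Staroletov \cite{Sta} lowered this bound, and in 2026 Grechkoseeva, Staroletov and Vasil'ev \cite{GSV} determined all the exceptions. They also observed that their theorem stays true if the group isospectral to $L$ is only assumed to be locally finite.

In all these results $L$ itself is finite. The purpose of this paper is to remove that restriction. An infinite simple locally finite group either involves every finite group, and then its spectrum consists of all positive integers, or is a group of Lie type over a locally finite field \cite[Theorem 2.6]{Har}. So the question is of interest only for groups of Lie type, and for them we obtain the following theorem. We use the notation of \cite{Atlas} for simple groups, and by the Weyl group of a twisted group we mean that of the ambient algebraic group.

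\begin{theorem}\label{t:main}
Let $L$ be a simple group of Lie type with Weyl group $W$ over a locally finite field $F$, and suppose that $F$ has an extension of degree $|W|$. Suppose that $L$ is not isomorphic to any of the following groups:
\begin{enumerate}
\item $S_4(F)$, $S_8(F)$, $O_9(F)$;
\item $L_2(9)$, $L_3(3)$, $U_3(5)$, $U_4(2)$, $U_5(2)$, ${}^3D_4(2)$, $S_6(2)$, $O_8^+(2)$, $O_7(3)$, $O_8^+(3)$;
\item $U_3(q)$, where $q$ is a Mersenne prime and $q^2-q+1$ is a prime.
\end{enumerate}
Then every locally finite group isospectral to $L$ is isomorphic to a group $G$ such that $L\leqslant G\leqslant\Aut L$ and $G/L$ is finite and cyclic. Up to isomorphism, there are only finitely many such groups.
\end{theorem}

A finite field has extensions of all degrees, and for finite $F$ Theorem \ref{t:main} is the result of \cite{GSV}. Our contribution is the case of infinite $F$. For each Lie type and each characteristic in which the type exists, it covers uncountably many groups, for example those over the union of the fields $GF(p^{\ell^k})$, $k\geqslant1$, where $\ell$ is a prime not dividing $|W|$.

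The infinite case is not a formal consequence of the finite one, since a finite subgroup of $G$ need not be isospectral to any simple group. Moreover, in the finite case composition factors of the wrong characteristic are eliminated by comparing the sizes of element orders (see \cite{Vas15,GSV}), and over an infinite field there are no sizes to compare. Most of the paper is therefore devoted to the next theorem.

\begin{theorem}\label{t:char}
Let $L$ be a simple group of Lie type with Weyl group $W$ over an infinite locally finite field $F$ of characteristic $p$. Suppose that $F$ has an extension of degree $|W|$ and $L\not\simeq S_4(F)$. If $G$ is a locally finite group with $\omega(G)=\omega(L)$, then $G/O_p(G)$ is an almost simple group whose socle has finite index and is a group of Lie type over a field of characteristic $p$.
\end{theorem}

We show that, up to finitely many primes, the spectrum determines the sets of primes occurring in the maximal tori of the socle, and we recognize the characteristic by its position relative to these sets. Orders of the form $prs$ were used for a similar purpose by Vasil'ev \cite{Vas15}. The proof of Lemma \ref{l:fixed} follows an idea of Tiep and Zalesskii \cite[Section 4]{TZ}, and the use of weights to find fixed vectors in Lemmas \ref{l:sparse} and \ref{l:bc} is in the spirit of \cite{SZ}. From the finite theory we use the structure theorem of \cite{Vas05}, the theorem on covers \cite[Theorem 3.6]{Survey} and \cite[Theorem 1]{GV22}. We do not use the determination of composition factors in the finite case.

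We end the introduction with the exceptions. The groups in (2) and (3) are genuine exceptions by \cite{GSV}. In the last section we show that each family in (1) contains infinite groups for which the conclusion of Theorem~\ref{t:main} fails, and that for every prime $\ell$ it can fail when $F$ has no extension of degree $\ell$. We do not claim that it fails for all the excluded groups, and we leave the following question open.

\begin{problem}
For which fields $F$ having no extension of degree $|W|$, and for which infinite groups $S_4(F)$ and $S_8(F)$ of odd characteristic, does the conclusion of Theorem \ref{t:main} hold?
\end{problem}

\section{Preliminaries}

We write $\pi(G)$ for the set of primes in $\omega(G)$ and $(a)_r$ for the highest power of a prime $r$ dividing $a$. Distinct primes $r$ and $s$ are {\em adjacent} in $G$ if $rs\in\omega(G)$, and a {\em coclique} is a set of pairwise nonadjacent primes.

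Let $F$ be an infinite locally finite field of characteristic $p$. Denote by $\Sigma(F)$ the set of primes all of whose powers divide degrees of finite subfields of $F$. Then $F$ has an extension of degree $k$ if and only if no prime of $\Sigma(F)$ divides $k$. The phrase ``for large $q$'' refers to the orders $q$ of those finite subfields that contain a suitable fixed one. Given a prime outside $\Sigma(F)$, the degrees of finite subfields over $GF(q)$ are coprime to it for large $q$.

A simple group $X$ of Lie type over $F$ is the union of finite simple groups $X(q)=\bX_\sigma/Z(\bX_\sigma)$. Here $\bX$ is a simply connected simple algebraic group, of rank $l$ and with Weyl group $W=W_X$, and $\sigma=\sigma_q$ is a Steinberg endomorphism, with $\sigma_{q^k}=\sigma_q^k$. Put $d(X)=|Z(\bX_\sigma)|$ for large $q$. Our reference for finite groups of Lie type is \cite{Car}. We use the following facts on automorphisms (see \cite{St} and \cite[Theorem 2.5.12, Proposition 4.9.1]{GLS}). The group $\Aut X$ is generated by inner, diagonal, graph and field automorphisms. Hence the elements of finite order in $\Out X$ whose orders involve only a given finite set of primes lie in a finite subgroup. An automorphism of prime order $t$ is either induced by an automorphism of $\bX$ or conjugate to a field or graph-field automorphism. In the latter case its centralizer is, up to diagonal automorphisms, a group of Lie type of rank $l$ over a subfield of index $t$. (The exceptional graph automorphisms of $S_4$, $F_4$ and $G_2$ will not arise.)

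The $\sigma$-stable maximal tori $\bT$ of $\bX$ correspond to the classes in a coset $W\gamma$, and passing from $q$ to $q^k$ replaces an element of this coset by its $k$th power. The union $T$ of the images of the groups $\bT_{\sigma^k}$ is called a {\em maximal torus} of $X$. For large $q$ the corresponding element has order coprime to the primes of $\Sigma(F)$, and every such element of $W\gamma$ occurs. Its characteristic polynomial $P_T$, the {\em polynomial of $T$}, is a product of cyclotomic polynomials $\Phi_e$, and $|\bT_\sigma|=P_T(q)$. For $L_n^\eps(F)$ and $E_6^\eps(F)$, where $\eps=-$ denotes the twisted group, we substitute $\eps q$ for $q$, so that both signs give the same polynomials. For the Suzuki--Ree groups the cyclotomic factors are split further into factors such as $q\pm\sqrt{2q}+1$, and $q$ is restricted to a cofinal family of subfields over which these factors are not interchanged.

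A prime of $\pi(X)$ is {\em generic} if it does not divide $6p|W|$. If $\Phi_e$ divides some $P_T$, we call $e$ an {\em index} of $X$, and the {\em class} $R_e=R_e(X)$ consists of the generic primes dividing $\Phi_e(q)$ for all large $q$. Every generic prime $r$ lies in exactly one class $R_e$. It lies in $\pi(T)$ if and only if $\Phi_e$ divides $P_T$, and then $T$ contains $r$-elements of all the orders that occur in $X$. Since $(p^k-1)_r$ is at most a constant multiple of $(k)_r$,
\begin{equation}\label{e:log}
\text{a fixed finite set of primes contributes a factor $O((\log q)^l)$ to $P_T(q)$.}
\end{equation}
The same bound holds for $\Phi_e(q)$, so every class is infinite.

Fix a set $\Pi$ containing all but finitely many generic primes and no other primes, and intersect all the classes with $\Pi$. A {\em face} is a subset of $\Pi$ contained in $\pi(T)$ for some maximal torus $T$. As there are finitely many polynomials $P_T$, a subset of $\Pi$ is a face if and only if all finite products of its distinct elements lie in $\omega(X)$. Thus {\em the faces depend only on $\Pi$ and $\omega(X)$}. We write $\{1,2,4\}$ for $R_1\cup R_2\cup R_4$, and so on. A prime $t\notin\Pi$ is {\em attached} to a face $\mu$ in $X$ if $tm\in\omega(X)$ for all products $m$ of distinct elements of $\mu$. For $t\neq p$ this means that $\mu\cup\{t\}\subseteq\pi(T)$ for some $T$. The {\em graph} of $X$ is the adjacency graph on $\Pi$.

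We call a pair $(X,t)$ {\em special} if $t$ divides $d(X)$ and either $X=L_n^\eps(F)$ with $n\geqslant3$, or $X=O_{2n}^\eps(F)$ with $n$ odd and $d(X)=4$, or $X=E_6^\eps(F)$.

\begin{lemma}\label{l:tori}
Let $r$ be a generic prime and let $t\in\pi(X)\setminus\{p\}$.
\begin{enumerate}
\item If $r$ is not adjacent to $p$, then $\pi(T)$ is the same for all maximal tori $T$ with $r\in\pi(T)$. If $r$ is adjacent to $p$ and $X$ is not of type ${}^2F_4$, then $r$ shares a face with each of the classes $R_1$, $R_2$ that exists.
\item Let $P_T$ be squarefree, and let the order of $x\in\bX_\sigma$ be a product of generic primes involving every class in $\pi(T)$, with $q$ large. Then $x$ lies in no $\sigma$-stable torus of dimension less than $l$, and $x$ is regular. In particular, $\pi(T)\cap\Pi$ is a maximal face to which $p$ is not attached.
\item Suppose that $(X,t)$ is not special. Then there is a class $R$ such that $t\in\pi(T)$ whenever $R\subseteq\pi(T)$. If $t$ divides $q^2-1$, then $R$ can be taken to be $R_1$ or $R_2$. If it does not, then every $T$ with $t\in\pi(T)$ involves a class $R$ with this property.
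\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the first case all elements of order $r$ are regular. Sylow $r$-subgroups of $X(q)$ are abelian, so the tori in question are their centralizers and are conjugate. In the second case the centralizer in $\bX$ of some element of order $r$ has a nontrivial semisimple part, and the order of its group of $\sigma$-fixed points is divisible by $q^2-1$.

(2) The order polynomial of a $\sigma$-stable torus containing $x$ is divisible by $P_T$, which has degree $l$. Since $|x|$ is coprime to $|W|$, the element $x$ lies in the connected center of $C_{\bX}(x)$. So this centralizer is a torus.

(3) If $t$ does not divide $d(X)$, take the classes $R_e$ with $t\mid\Phi_e(q)$. Otherwise $t=2$, and we take $e\in\{1,2\}$ with $4\mid\Phi_e(q)$. This suffices if $d(X)=2$. If $d(X)=4$, then $X=O_{2n}^+(F)$ with $n$ even, and $8$ divides $P_T(q)$ whenever $\Phi_e$ divides $P_T$.
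\end{proof}

Let us recall the polynomials of the classical groups. For $L_n^\eps(F)$ they are $\prod(x^{a_i}-1)/(x-1)$, where $(a_i)$ is a partition of $n$. For $S_{2n}(F)$, $O_{2n+1}(F)$ and $O_{2n}^\eps(F)$ they are $\prod(x^{a_i}-\delta_i)$, where $\sum a_i=n$, $\delta_i=\pm1$, and $\prod\delta_i=\eps$ in the last case. The parts $a_i$ must be coprime to the primes of $\Sigma(F)$, and $\delta_i=1$ if $2\in\Sigma(F)$. In the linear and unitary case the {\em size} of $R_e$ is $e$, and two classes are {\em comparable} if one index divides the other. In the other cases $R_e$ has size $e$ and {\em sign} $+$ if $e$ is odd, and size $e/2$ and sign $-$ if $e$ is even; two classes are comparable if one index is an odd multiple of the other.

Put $n^*=n-1$ for $S_{2n}(F)$ and $O_{2n+1}(F)$, and $n^*=n-2$ otherwise. By \cite{But08,But10}, a class of size at least $2$ is adjacent to $p$ if and only if its size is at most $n^*$. Also, $p$ is not attached to the union of two incomparable classes whose sizes are at least $2$ and have sum greater than $n^*$. For the polynomials of the exceptional groups see \cite{Car72}.

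In the next three lemmas $L$ satisfies the hypothesis of Theorem \ref{t:char}, so all elements of $W\gamma$ give rise to maximal tori. Let $A$ and $B$ be the classes with the following indices, where $n_0$ is the odd one of the numbers $n$ and $n-1$.
$$
\begin{array}{l|c||l|c}
L&A,\ B&L&A,\ B\\ \hline
L_n^\eps&n,\ n-1&G_2&6,\ 3\\
S_{2n},\ O_{2n+1},\ n\text{ odd}&2n,\ n&{}^3D_4&12,\ 3\\
S_{2n},\ O_{2n+1},\ O_{2n}^-,\ n\text{ even}&2n,\ 2n-2&F_4&12,\ 8\\
O_{2n}^+&2n-2,\ n_0&E_6^\eps&9,\ 12\\
O_{2n}^-,\ n\text{ odd}&2n-2,\ 2n&E_7&18,\ 9\\
&&E_8&30,\ 15
\end{array}
$$
For the Suzuki--Ree groups, $A$ and $B$ are the two classes into which $R_4$, $R_6$ or $R_{12}$ splits, in types ${}^2B_2$, ${}^2G_2$, ${}^2F_4$ respectively.

\begin{lemma}\label{l:AB}
Let $a\in A$ and $b\in B$.
\begin{enumerate}
\item Every prime of $\pi(L)$ is distinct from and nonadjacent to at least one of $a$ and $b$.
\item The primes $a$ and $b$ lie in a coclique of size $3$.
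\item Only one maximal face contains $A$, and the primes that lie in no other maximal face are not adjacent to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
This follows from the adjacency criteria of \cite{VV05,VV11}. In (2) the third prime is $p$, except that it is taken from $R_{n-1}$ for $S_{2n}$ and $O_{2n+1}$ with $n$ even, and from $R_6$ for ${}^3D_4$. In (3), $A$ is not adjacent to $p$ and its face misses $R_1$ or $R_2$, so Lemma \ref{l:tori}(1) applies. For the Suzuki--Ree groups this face is $A$ itself.
\end{proof}

A maximal face of $L$ is {\em free} if $p$ is not attached to it. A prime of $\Pi$ is {\em dependent} if it lies in no free face. A {\em witness} is a prime of $\Pi$ that lies in at least two maximal faces and shares no face with a dependent prime.

\begin{lemma}\label{l:dep}
Suppose that $L$ has dependent primes. Then $L$ has a witness, and one of the following holds:
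\begin{enumerate}
\item $L=L_n^\eps(F)$, $n\geqslant6$, and the index $e$ of each dependent class satisfies $\lceil n/2\rceil<e\leqslant n-2$ and $(n-e)(n-e-1)\mid e$;
\item $L=O_{2n}^\eps(F)$, $n$ is odd, and the dependent primes have size $n-2$ and sign $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{l:tori}(2), a class is not dependent if it occurs in a squarefree polynomial. In the exceptional groups this is true of every class. Indeed, use the following polynomials, together with their images under $x\mapsto-x$ unless the type is $E_6^\eps$:
\begin{itemize}
\item[] $G_2$: $\Phi_1\Phi_2$, $\Phi_3$;\quad ${}^3D_4$: $\Phi_1\Phi_2\Phi_3$, $\Phi_{12}$;\quad $F_4$: $\Phi_1\Phi_2\Phi_3$, $\Phi_1\Phi_2\Phi_4$, $\Phi_8$, $\Phi_{12}$;
\item[] $E_6^\eps$: $\Phi_9$, $\Phi_3\Phi_{12}$, $\Phi_1\Phi_2\Phi_5$, $\Phi_1\Phi_2\Phi_8$, $\Phi_1\Phi_2\Phi_4\Phi_6$;
\item[] $E_7$: $\Phi_1\Phi_7$, $\Phi_1\Phi_9$, $\Phi_1\Phi_3\Phi_5$, $\Phi_1\Phi_3\Phi_{12}$, $\Phi_1\Phi_4\Phi_8$;
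\item[] $E_8$: $\Phi_{15}$, $\Phi_{20}$, $\Phi_{24}$, $\Phi_3\Phi_9$, $\Phi_1\Phi_2\Phi_7$, $\Phi_1\Phi_2\Phi_3\Phi_5$, $\Phi_1\Phi_2\Phi_3\Phi_{12}$, $\Phi_1\Phi_2\Phi_4\Phi_8$.
\end{itemize}
In ${}^2B_2$ and ${}^2G_2$ no generic prime is adjacent to $p$. In ${}^2F_4$ those adjacent to $p$ occur in the tori of orders $q^2-1$ and $(q-1)(q\pm\sqrt{2q}+1)$, which have no repeated factors.

Let $L=S_{2n}(F)$ or $O_{2n+1}(F)$. A class of size $a<n$ occurs in a squarefree polynomial $(x^a\pm1)(x^{n-a}\pm1)$, unless $a$ and $n$ are both even. In that case it occurs in $(x^a+1)(x^{n-a-1}-1)(x+1)$. Classes of size $n$ are not adjacent to $p$.

Let $L=L_n^\eps(F)$ and let $R_e$ be dependent. The faces of the partitions $(n)$ and $(n-1,1)$ are free, so $e$ divides neither $n$ nor $n-1$. Hence $e\leqslant n-2$ and $e$ divides neither $n-e$ nor $n-e-1$. If one of these two numbers, say $b$, does not divide $e$, then $p$ is not attached to the face $\{e,b\}$, a contradiction. So $(n-e)(n-e-1)\mid e$. This forces $n\geqslant6$ and $e>a=\lceil n/2\rceil$, and $n$ is composite because $n-e$ divides it. Therefore $R_a$ shares no face with a dependent class. It lies in the faces $\{a,n\}$ and $\{a,1\}$ if $n$ is even, and in $\{a,a-1\}$ and $\{a,a-2\}$ if $n\geqslant9$ is odd. In both cases the union of the two faces is not a face, so $R_a$ consists of witnesses.

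Let $L=O_{2n}^\eps(F)$. Classes of size at least $n-1$ are not adjacent to $p$, and each class of size $1$ shares a face with one of them. A class of size $a$, where $2\leqslant a\leqslant n-3$, forms a face with an incomparable class of size $n-a-1$ or $n-a$. To see this, use size $n-a-1$ with a suitable sign if this number is odd or $a$ is odd, and size $n-a$ otherwise. The prime $p$ is not attached to such a face. If $n$ is even, the class of size $n-2$ occurs in $(x^{n-2}+1)(x^2-1)$. If $n$ is odd, the class $R_e$ of size $n-2$ and sign $-\eps$ lies in the two maximal faces $\{e,4\}$ and $\{e,1,2\}$, which have squarefree polynomials. It is not adjacent to the other class of size $n-2$, so it consists of witnesses.
\end{proof}

An {\em apex} is a prime of $\Pi$ lying in all maximal faces but one.

\begin{lemma}\label{l:apex}
If the graph of $L$ is connected and $L$ has an apex, then $L$ is $L_n^\eps(F)$ with $n$ composite, $O_8^+(F)$ or $O_{10}^\eps(F)$.
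\end{lemma}

\begin{proof}
The graph is disconnected for $L_n^\eps$ with $n$ prime, for $S_8$, $O_9$, $O_8^-$, and for all exceptional types but $E_7$. The maximal faces $\{1,7\}$, $\{1,9\}$, $\{2,14\}$, $\{2,18\}$ of $E_7$ show that it has no apex, and so do the maximal faces $\{1,3\}$, $\{2,6\}$, $\{1,4\}$, $\{2,4\}$ of $S_6$ and $O_7$. It remains to consider symplectic and orthogonal groups of rank $n\geqslant5$ other than $O_{10}^\eps$.

Take all classes of size at least $n-1$. If there are only two of them, add the class of size $n-2$, of sign $\eps$ if $n$ is odd. We get three pairwise nonadjacent classes, and a class of size at least $2$ shares a face with at most one of them. So an apex has size $1$. The substitution $x\mapsto-x$ permutes the types under consideration and interchanges $R_1$ with $R_2$, so it suffices to consider $R_1$. Put $n'=n-1$ for $O_{2n}^-$ and $n'=n$ otherwise. Let $(a,b)=(2,n'-2)$ if $n'$ is odd and $(a,b)=(n'/2-1,n'/2+1)$ if $n'$ is even. Then $\{2a,2b\}$ is a face, and so is $\{2n\}$, which we replace by $\{2n-2\}$ for $O_{2n}^+$. Neither of these two faces can be extended by $R_1$, and their union is not a face. Thus $R_1$ misses two maximal faces.
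\end{proof}

The following lemma allows us to pass to finite subfields.

\begin{lemma}\label{l:descent}
\begin{enumerate}
\item Let $x\in\bX_{\sigma^k}$ be semisimple. Suppose that for some $j$ coprime to $k$ the map $\sigma^j$ acts on a maximal torus as $z\mapsto z^a$, where $a\equiv1\pmod{|x|}$. Then $x$ is conjugate in $\bX_{\sigma^k}$ to an element of $\bX_\sigma$.
\item Let $F$ have an extension of degree $|W|$ and let $q$ be large. If $m\in\omega(X)$ and the $p'$-part of $m$ divides the exponent of $X(q)$, then $m\in\omega(X(q))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $\bX$-class of $x$ is stable under $\sigma^j$ and $\sigma^k$, hence under $\sigma$. By the Lang--Steinberg theorem it meets $\bX_\sigma$, and it meets $\bX_{\sigma^k}$ in a single class because $C_\bX(x)$ is connected.

(2) Lift an element of order $m$ to some $\bX_{\sigma^k}$, where $k$ is coprime to $|W|$. Its semisimple part $s$ satisfies the hypothesis of (1) with $j=d(X)|W\langle\gamma\rangle|$, and all prime divisors of this number divide $|W|$. So we may assume that $s\in\bX_\sigma$. Now replace the unipotent part by a $\sigma$-fixed regular unipotent element of $C_\bX(s)$, whose order is at least as large.
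\end{proof}

We conclude with three lemmas on finite groups.

\begin{lemma}[\cite{Vas05,VG}]\label{l:structure}
Let $H$ be a finite group of even order that has a coclique of size $3$ and a prime nonadjacent to $2$, and let $K_H$ be its soluble radical. Then $H/K_H$ is almost simple. If $S_H$ is the socle of $H/K_H$, then at most one prime of any coclique of size at least $3$ divides $|K_H|\cdot|H/K_H:S_H|$.
\end{lemma}

\begin{lemma}[{see \cite[(36.2)]{Asch}}]\label{l:hhs}
Let $t$, $r$, $w$ be distinct primes, with $w$ odd and not a Fermat prime, and let $V$ be a finite-dimensional space in characteristic $t$. If $x\in GL(V)$ has order $w$, normalizes a finite $r$-subgroup $Q$ of $GL(V)$ and has no nonzero fixed vectors, then $x$ centralizes~$Q$.
\end{lemma}

\begin{lemma}\label{l:fixed}
Let $w$ be a generic prime of $X$ that is not a Fermat prime, and let $t\neq p,w$ be a prime. If $q$ is large and $V$ is a nontrivial irreducible module for $\Gamma=\bX_\sigma$ over an algebraically closed field of characteristic $t$, then some element of order $w$ fixes a nonzero vector of $V$.
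\end{lemma}

\begin{proof}
If an element of order $w$ lies in a proper parabolic subgroup, then it acts nontrivially on the unipotent radical, and Lemma \ref{l:hhs} applies. So assume that $w$ divides the order of no proper parabolic subgroup. Choose a prime $w'>2|W|+1$, different from $w$ and $t$, in the class of $w$. Then all elements of order $w$ or $w'$ are regular, and they lie in conjugates of one torus $T=\bT_\sigma$. The Sylow $w$- and $w'$-subgroups of $T$ are cyclic, since otherwise a root would vanish on an element of order $w$ or $w'$. Let $C$ be the subgroup of order $ww'$ in $T$. The group $N=N_\Gamma(\bT)/T$ acts semiregularly on $C^\#=C\setminus\{1\}$, and hence on the nontrivial characters of $C$.

For $c\in C^\#$ and an irreducible character $\chi$ of $\Gamma$ we have $\chi(c)=\sum_\theta\langle\chi,R_{\bT,\theta}\rangle\theta(c)$, where $\theta$ runs over the characters of $T$ (see \cite[Chapter 7]{Car}). If $\theta$ is nontrivial on $C$, then it is in general position. So $\epsilon R_{\bT,\theta}$ is irreducible for a sign $\epsilon$ depending only on $\bT$. It has degree $D=|\Gamma:T|_{p'}$, its value at $c$ is $\epsilon\sum_{g\in N}\theta^g(c)$, and the value of its central character on the class of $c$ is $\epsilon|\Gamma|_p\sum_{g\in N}\theta^g(c)$. All the other irreducible characters are constant on $C^\#$, and so are their central characters.

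Any $|C|-1$ characters of $C$ are linearly independent on $C^\#$ modulo $t$, and $|C|>2|W|+1$. Comparing central characters, we see that a $t$-block of $\Gamma$ consists either of characters constant on $C^\#$, or of characters $\epsilon R_{\bT,\theta}$ that all have the same restriction to $C$. The Brauer character $\varphi$ of $V$ is a linear combination of the characters in its block. In the first case, all nontrivial characters of $C$ occur in $V$ with the same multiplicity. This multiplicity is positive because $C$ acts nontrivially, and one of these characters is trivial on the elements of order $w$. In the second case, $|\varphi(c)|\leqslant\varphi(1)|W|/D<\varphi(1)/w$ for $c\in C^\#$ and large $q$. So the sum of the values of $\varphi$ over the subgroup of order $w$ is nonzero.
\end{proof}

\section{Proof of Theorem \ref{t:char}}

Let $L$ and $G$ be as in Theorem \ref{t:char}. If a prime is equal to $p$ or divides $|W_L|$, then only finitely many of its powers lie in $\omega(L)$. Since $2\notin\Sigma(F)$, the $2$-part of the order of $p$ modulo $r$ is bounded for $r\in\pi(L)$. Hence $\pi(L)$ contains only finitely many Fermat primes.

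\begin{lemma}\label{l:socle}
The group $G$ has a locally soluble normal subgroup $K$ such that $S\leqslant\overline G=G/K\leqslant\Aut S$, where $S$ is a simple group of Lie type over an infinite locally finite field. One of the classes $A$ and $B$ is disjoint from $\pi(K)\cup\pi(\overline G/S)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:AB}, Lemma \ref{l:structure} applies to every finite subgroup $H$ of $G$ containing a suitable fixed one, and we consider only such subgroups. If $H\leqslant H'$, then $K_{H'}\cap H\leqslant K_H$. So the elements that lie in $K_H$ for all sufficiently large $H$ form a locally soluble normal subgroup $K$, and any other element lies outside $K_H$ for all sufficiently large $H$. Let $D$ be the union of the last terms $H^{(\infty)}$ of the derived series.

Suppose that $D$ normalizes a subgroup $Y\not\leqslant K$. For large $H$, the image of $Y\cap H$ in $H/K_H$ is nontrivial and is normalized by $S_H$, so it contains $S_H$. Then the perfect group $H^{(\infty)}/(Y\cap H^{(\infty)})$ is soluble, and so trivial. Thus $D\leqslant Y$. It follows that $S=DK/K$ is a nonabelian simple group and $C_{\overline G}(S)=1$.

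A prime of $\pi(K)\cup\pi(\overline G/S)$ divides $|K_H|\cdot|H/K_H:S_H|$ for all large $H$. The last assertion now follows from Lemmas \ref{l:structure} and \ref{l:AB}(2), and it shows that $S$ is infinite. The orders of the $2$-elements of $S$ are bounded, so $S$ is of Lie type by \cite[Theorem 2.6]{Har}.
\end{proof}

Let $E$ be the field of $S$ and $v$ its characteristic, and write $u$ for the orders of the finite subfields of $E$. We do not know yet that $E$ has an extension of degree $|W_S|$. However, if $t\in\Sigma(E)\cap\pi(S)$ and $t\neq v$, then all powers of $t$ lie in $\omega(S)$. Hence
\begin{equation}\label{e:sigma}
\text{if $t\in\pi(S)$, $t\neq v$, and $t$ divides $p|W_L|$, then $t\notin\Sigma(E)$.}
\end{equation}

\begin{lemma}\label{l:radical}
The subgroup $K$ is a $v$-group, and $\overline G/S$ is finite.
\end{lemma}

\begin{proof}
Call a prime $w$ good if it is generic for $S$, is not a Fermat prime and lies outside $\pi(K)$. We claim that every $t\in\pi(K)\setminus\{v\}$ is adjacent to every good prime $w$.

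Assume that $tw\notin\omega(G)$. For large $u$, take a finite subgroup $H$ with $HK/K=S(u)$ such that a Sylow $t$-subgroup $R$ of $H\cap K$ is nontrivial. By the Frattini argument $N_H(R)$ maps onto $S(u)$. Let $H_1$ be a minimal subgroup of $N_H(R)$ that does so. Then $H_1\cap K$ is nilpotent, and $H_1$ is perfect and is generated by the conjugates of an element $x$ of order $w$. Let $M$ be a minimal $H_1$-invariant subgroup of $Z(R)$. Elements of order $w$ have no nontrivial fixed points on $M$, and $O_t(H_1)$ acts trivially on $M$. By Lemma \ref{l:hhs}, $x$ and its conjugates centralize the image of $H_1\cap K$ in $GL(M)$. So the image of $H_1$ is a perfect central extension of $S(u)$, contrary to Lemma \ref{l:fixed}. This proves the claim.

Next, all but finitely many primes of $\pi(\overline G/S)$ are the orders of conjugates of field automorphisms lying in $\overline G$. A field automorphism of prime order $t$ centralizes $S(u)$ unless $t$ divides the degree of $GF(u)$. So a given prime of $\pi(S)$ is adjacent to all but finitely many primes of $\pi(\overline G/S)$.

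By Lemma \ref{l:socle}, one of the classes $A$ and $B$ contains a good prime. This prime is not adjacent to the other class, so the other class contains only finitely many primes of $\pi(K)\cup\pi(\overline G/S)$. Hence there are good primes $a\in A$ and $b\in B$. By Lemma \ref{l:AB}(1) no prime is adjacent to both. So $\pi(K)\subseteq\{v\}$ and $\pi(\overline G/S)$ is finite, as required.
\end{proof}

Let $\Pi$ be the set of primes that are generic for both $L$ and $S$ and do not lie in $\pi(\overline G/S)$. It contains all but finitely many primes of $\pi(L)$, and $\omega(L)$ and $\omega(S)$ contain the same products of primes from $\Pi$. Thus {\em $L$ and $S$ have the same faces and the same graph}. The words free, dependent and witness always refer to $L$. Since $\omega(S)\subseteq\omega(L)$, a prime attached to a face in $S$ is attached to it in $L$.

It remains to prove that $v=p$. Assume for the rest of this section that $v\neq p$.

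\begin{lemma}\label{l:special}
The pair $(S,p)$ is special.
\end{lemma}

\begin{proof}
By Lemma \ref{l:radical}, $p\in\pi(\overline G)$. Suppose that $p\notin\pi(S)$. Then $p$ does not divide $|W_S|$, and $\overline G$ contains a conjugate of a field automorphism of order $p$. Its centralizer in $S$ contains elements of infinitely many prime orders from every class of $S$. But the primes described in Lemma \ref{l:AB}(3) form a nonempty union of classes of $S$, and they are not adjacent to $p$. Thus $p\in\pi(S)$.

Assume that $(S,p)$ is not special. The class of $S$ given by Lemma \ref{l:tori}(3) consists of dependent primes, so $L$ is as in Lemma \ref{l:dep} and has a witness $r$. The graph of $L$ has at most two components and $r$ lies in two maximal faces, so $S$ is not a Suzuki or Ree group. By Lemma \ref{l:tori}(1), $r$ is adjacent to $v$ in $S$ and to $p$ in $L$. If $p$ divides $u^2-1$, then $R_1(S)$ or $R_2(S)$ is dependent and shares a face with $r$, which is impossible.

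So $p$ does not divide $u^2-1$, and in particular $p\geqslant5$. By the last assertion of Lemma \ref{l:tori}(3), no witness is adjacent to $p$ in $S$. Therefore, for every witness $r$, an element of order $r$ of $S$ commutes with a field automorphism of order $p$. Let $E'$ be the subfield of index $p$ in $E$.

Let $f$ be the least index of $S$ with $p\mid\Phi_f(u)$. Since $u$ is a $p$th power, $p^2$ divides $\Phi_f(u)$. So $p^2s\in\omega(L)$ for the primes $s\in R_f(S)$, and these primes are dependent. An element of order $p^2$ has a Jordan block of size at least $6$. This rules out case (2) of Lemma \ref{l:dep}. In case (1) it gives $n-e\geqslant6$ for the index $e$ of $s$ in $L$, whence $e\geqslant30$ and $n\geqslant36$.

Now every dependent index is at least $n-1-\sqrt n$. Let $a$ be $\lceil n/2\rceil+1$ or $\lceil n/2\rceil+2$. Then $R_a(L)$ is not adjacent to any dependent class, and it lies in the faces $\{a,n-a\}$ and $\{a,n-a-1\}$, whose union is not a face. So there are two nonadjacent witnesses. Let $f_1$ and $f_2$ be their indices in $S$. All primes of $R_{f_i}(S)$ are witnesses, and so they lie in $\pi(S(E'))$. By Zsigmondy's theorem \cite{Zs}, some of them have index $pf_i$ over $E'$. The group $S$ is classical, because its graph has a coclique of size $18$, and the size of $R_{f_i}(S)$ is at most $1/p$ of the largest possible size. Hence the two witnesses are adjacent, a contradiction.
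\end{proof}

Thus $S$ is one of the following groups: $L_N^\tau(E)$ with $N\geqslant3$ and $p\mid d(S)$; $O_{2N}^\tau(E)$ with $N$ odd, $p=2$ and $d(S)=4$; $E_6^\tau(E)$ with $p=d(S)=3$. In the first case every maximal face contains $R_1(S)$, except for the face $\mu_0$ of the partition $(N)$. By Lemma \ref{l:AB}(1) no prime lies in all maximal faces. So $N$ is an index of $S$, and $R_1(S)$ consists of apexes.

\begin{lemma}\label{l:tight}
Every free face is the face of a maximal torus of $S$ with a squarefree polynomial.
\end{lemma}

\begin{proof}
Let $\mu$ be a free face. Then $\mu=\pi(T)\cap\Pi$ for a maximal torus $T$ of $S$, and $p\notin\pi(T)$.

If $S=O_{2N}^\tau(E)$, then $8$ does not divide $P_T(u)$. So $P_T$ is $x^N-\tau$ or $(x^a+1)(x^{N-a}+\tau)$ with $a$ even, and it is squarefree.

If $S=E_6^\tau(E)$, then $\Phi_1$, $\Phi_3$ and $\Phi_9$ together occur in $P_T$ only once. The only such polynomials with repeated factors are $\Phi_3\Phi_6^2$, $\Phi_2^2\Phi_3\Phi_6$ and $\Phi_1\Phi_2^3\Phi_4$. They occur only when $2\notin\Sigma(E)$. But $3\notin\Sigma(E)$ by \eqref{e:sigma}, so their faces are then properly contained in those of $\Phi_1\Phi_2\Phi_3\Phi_6$ or $\Phi_1\Phi_2\Phi_4\Phi_6$.

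Let $S=L_N^\tau(E)$. Since $p\notin\pi(T)$, the partition of $T$ has at most two parts, and if it is $(a,b)$, then $p$ does not divide $ab$. It follows that
\begin{equation}\label{e:two}
\text{no two nonadjacent primes of $\Pi$ both lie in more than one free face.}
\end{equation}
Indeed, one of the two primes has index greater than $N/2$ in $S$, and so occurs in at most one such partition.

Assume that $P_T$ is not squarefree, that is, the greatest common divisor $g$ of $a$ and $b$ is greater than $1$. The classes $R_g(S)$ and $R_p(S)$ lie in $\mu_0$, and each of them lies in another maximal face as well. The free face $\mu$ contains the first class but not the second. In particular the graph is connected, and Lemma \ref{l:apex} applies to $L$.

Suppose that $L$ is $L_4^\eps$, $L_6^\eps$, $L_9^\eps$, $O_8^+$ or $O_{10}^\eps$. A maximal face that misses an apex then contains only one class of $L$ lying in another maximal face, with the single exception of the face $\{2,3,6\}$ of $L_6^\eps$. So we are in this exceptional case, and $\mu$ contains just one of $R_2(L)$ and $R_3(L)$. Then $\mu=\{1,2,4\}$, which is not free.

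Thus $L=L_n^\eps(F)$, where $n\geqslant8$ is even or $n\geqslant15$ is odd. If $n/2<e<n-2$ and neither $n-e$ nor $n-e-1$ divides $e$, then $\{e,n-e\}$ and $\{e,n-e-1\}$ lie in different free faces. If $n$ is even, the same is true of $\{n/2,n\}$ and $\{n/2,n/2-1\}$. So \eqref{e:two} is violated by the classes of $L$ with indices $n/2$ and $n/2+1$ if $n\neq10$ is even, with indices $5$ and $7$ if $n=10$, and with indices $(n+1)/2$ and $(n+3)/2$ if $n$ is odd.
\end{proof}

\begin{lemma}\label{l:sparse}
The prime $v$ is not attached in $L$ to any free face.
\end{lemma}

\begin{proof}
Assume that it is attached to a free face, and let $P$ be the squarefree polynomial given by Lemma \ref{l:tight}. By Lemma \ref{l:AB} we can fix $w\in\Pi$ nonadjacent to $v$. Let $u$ be large, let $\sigma=\sigma_u$, and let $m$ be the largest divisor of $P(u)$ all of whose prime factors lie in $\Pi$. Then $vm\in\omega(L)$. So $G$ contains commuting elements $x$ and $y$ of orders $m$ and $v$. The image of $x$ lies in $S$, and we denote by $\hat x$ its preimage of order $m$ in the algebraic group $\bS$. Apply Lemma \ref{l:descent}(1), taking for $j$ the order of the element of $W_S\gamma$ that corresponds to $P$. After conjugation we may assume that $\hat x\in\bS_\sigma$. By Lemma \ref{l:tori}(2), $\bT=C_\bS(\hat x)$ is a maximal torus with polynomial $P$.

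Suppose first that $y\notin K$. If the image of $y$ is induced by an automorphism of $\bS$, then it normalizes $\bT$. Its group of fixed points in $\bT$ is connected, since its order is the characteristic, and this group contains $\hat x$. By Lemma \ref{l:tori}(2) it is the whole of $\bT$. But then the automorphism is conjugation by an element of $\bT$ and cannot have order $v$. So $\hat x$ lies in a group of Lie type of the same rank $l$ over the subfield of index $v$. By Zsigmondy's theorem, $m$ involves a prime from the class of every irreducible factor of $P(z^v)$ over this subfield. Hence $P(z^v)$ divides a polynomial of degree $l$, which is absurd.

Thus $y\in K$. Take a finite subgroup $H$ containing $x$ and $y$ with $HK/K=S(u)$. By coprime action, $x$ has a nontrivial fixed point on some chief factor of $H$ inside the $v$-group $H\cap K$, while an element of order $w$ has none. So there is an irreducible $\bS_\sigma$-module $V$ over an algebraically closed field of characteristic $v$ on which $\hat x$ has the eigenvalue $1$ and an element $x_w$ of order $w$ does not.

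Let $u=v^\kappa$. By Steinberg's theorems \cite{St}, $V=\bigotimes_{i=0}^{\kappa-1}V_i^{(v^i)}$, where the $V_i$ are restricted $\bS$-modules. On each nontrivial factor $x_w$ has at least two eigenvalues. By the Cauchy--Davenport theorem, fewer than $w$ factors are nontrivial. Twisting $V$ by a field automorphism shifts the factors cyclically, up to graph automorphisms, and does not change the set of elements having the eigenvalue $1$. So we may assume that $V_i$ is trivial for $i>\kappa-\kappa/w$. Then all weights of $V$ have length $O(u^{1-1/w})$.

Some weight $\lambda$ of $V$ with respect to $\bT$ is trivial on $\hat x$. By \eqref{e:log}, the index $c$ of $\langle\hat x\rangle$ in $\bT_\sigma$ is $O((\log u)^l)$. The character $c\lambda$ is trivial on $\bT_\sigma$, so $c\lambda=(\sigma-1)\nu$ for a character $\nu$ of $\bT$. Since $\sigma$ acts on characters as $u$ times an isometry, the length of $c\lambda$ is at least $u-1$ times that of $\nu$. For large $u$ this forces $\lambda=\nu=0$. But then every semisimple element, including $x_w$, has the eigenvalue $1$ on $V$, a contradiction.
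\end{proof}

We can now complete the proof. Suppose that $(L,v)$ is not special. By Lemma \ref{l:sparse}, every class of $L$ with the property in Lemma \ref{l:tori}(3) for $t=v$ is dependent. Dependent classes have size at least $3$, so $v$ does not divide $q^2-1$. Then the last assertion of Lemma \ref{l:tori}(3) shows that a witness is not adjacent to $v$ in $L$. But a witness lies in two maximal faces and so is adjacent to $v$ in $S$. Thus $(L,v)$ is special.

If $L=O_{2n}^\eps(F)$, then $v=2$ is attached to the free face of the polynomial $(x^{n-2}+\eps)(x-1)(x+1)$. If $L=L_n^\eps(F)$ and $n\notin\{3,4,5,7\}$, write $n-1=a+b$ with coprime $a,b\geqslant2$. The face of the partition $(a,b,1)$ is maximal and free, and $v$ is attached to it. Both cases contradict Lemma \ref{l:sparse}. Three cases remain.

Let $L=L_4^\eps(F)$ and $v=2$. The graph is connected and $p$ is odd, so $S=L_N^\tau(E)$, where $N$ is composite and not a power of $2$. The faces $\{2,4\}$ and $\{1,3\}$ of $L$ are free, so $v$ is adjacent to neither of the two nonadjacent classes $R_4(L)$ and $R_3(L)$. Hence both $N$ and $N-1$ are indices of $S$, and so $2\notin\Sigma(E)$. Also $3\notin\Sigma(E)$ by \eqref{e:sigma}. So the interval $(N/2,N]$ contains the indices $N$, $N-1$, $2^i$ and $3\cdot2^j$ for suitable $i$ and $j$. At least three of them are distinct, and they give a coclique of size $3$. The graph of $L$ has no such coclique.

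Let $L=E_6^\eps(F)$ and $v=3$. The graph is disconnected and $p\neq3$, so $S=L_N^\tau(E)$ and there is an apex. But $L$ has the pairwise disjoint maximal faces $\{9\}$, $\{3,12\}$ and $\{1,2,8\}$.

Finally, let $L=L_v^\eps(F)$, where $v\in\{3,5,7\}$. The graph is disconnected and has an apex. If $S=E_6^\tau(E)$, then $2,3\notin\Sigma(E)$ by \eqref{e:sigma}, and $S$ has the three disjoint maximal faces just mentioned. The graph of $O_{2N}^\tau(E)$ is connected. So $S=L_N^\tau(E)$ with $N$ prime, that is, $N=p$. Since $v$ is not attached to the face of the partition $(v-1,1)$, we have $(\eps q-1)_v=v$. We use the description of the spectra in \cite{But08}.

If $v=3$, then $p\geqslant5$ and $3p\in\omega(S)\setminus\omega(L)$. So $v\in\{5,7\}$. The largest cocliques in the graph of $L$ have size $(v+1)/2$, and this excludes $p<v$. If $p\geqslant11$, then by \eqref{e:sigma} the interval $(p/2,p]$ contains indices of $S$ of the forms $p$, $2^i$, $3\cdot2^i$, $9\cdot2^i$ and, when $v=7$, also $5\cdot2^i$. They give a coclique that is too large. So $v=5$ and $p=7$. Then $35r\notin\omega(L)$ for the primes $r$ of index $3$, $4$ or $5$ in $L$, whereas $35r\in\omega(S)$ for those of index at most $4$ in $S$. These three classes of $L$ are pairwise nonadjacent, so $5$, $6$ and $7$ are all indices of $S$. Together with the index $4$ they give a coclique of size $4$. This contradiction shows that $v=p$. By Lemma \ref{l:radical} we have $K=O_p(G)$, and Theorem \ref{t:char} is proved.

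\section{Proof of Theorem \ref{t:main}}

In view of \cite{GSV} we may assume that $F$ is infinite. We keep the notation of the previous section, where now $v=p$ and $L$ is not $S_8(F)$ or $O_9(F)$. In this section we do not substitute $\eps q$ for $q$, so the index of a generic prime $r$ is the multiplicative order of $q$ modulo $r$.

\begin{lemma}\label{l:type}
Either $S\simeq L$, or $p$ is odd, $L=S_{2n}(F)$ and $S=O_{2n+1}(F)$.
\end{lemma}

\begin{proof}
Let $M$ and $M'$ be the degrees of $F$ and $E$ over $GF(p)$, regarded as Steinitz numbers. Let $o(r)$ be the order of $p$ modulo $r$. By Zsigmondy's theorem every large integer has the form $o(r)$. The sets $\pi(L)$ and $\pi(S)$ differ by finitely many primes. Hence $M$ divides $jM'$ and $M'$ divides $jM$ for an integer $j$ whose prime factors divide $|W_L||W_S|$. So $\Sigma(E)=\Sigma(F)$; denote this set by $\Sigma$. Let $\rho$ be the set of prime divisors of $|W_L||W_S|$ outside $\Sigma$. Then $M=mM_0$ and $M'=m'M_0$, where $m$ and $m'$ are $\rho$-numbers and $M_0$ is coprime to the primes of $\rho$.

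Let $c$ be a $\rho$-number and let $o(r)=ck$, where $k$ is a large divisor of $M_0$. For large $q$ and $u$,
\begin{equation}\label{e:index}
\text{$q$ has order $c/(c,m)$ and $u$ has order $c/(c,m')$ modulo $r$.}
\end{equation}
If $S$ and $L$ have the same type, then $\Sigma$ contains no divisor of $|W_S|$. Comparing the largest $c$ for which $r\in\Pi$, we get $m=m'$, so $E\simeq F$ and $S\simeq L$.

If $L$ has type $L_2$ or ${}^2B_2$, then $p$ is adjacent to no prime, so $S$ has one of these two types too. Their graphs have two and three components respectively, so $S\simeq L$. In all other cases $6$ divides $|W_L|$, and so $2,3\notin\Sigma$.

The graph of ${}^2G_2$ consists of four disjoint maximal faces, and that of ${}^2F_4$ has four components and more than four maximal faces. No other type has four components. The graph of ${}^2B_2$ consists of three disjoint maximal faces, and the only other such type is $G_2$. These two types are distinguished by \eqref{e:index} with $c=2$. So we may assume that neither $L$ nor $S$ is a Suzuki or Ree group.

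For a maximal face $\mu$ and $X\in\{L,S\}$, let $P_\mu^X$ be the product of the $\Phi_e$ with $R_e(X)\subseteq\mu$. By \eqref{e:index},
$$P_\mu^L(z^m)=P_\mu^S(z^{m'})\quad\text{for all }\mu.$$
We claim that, unless $X$ has type $S_4$, the exponents occurring in the polynomials $P_\mu^X$ have greatest common divisor $1$. For linear and unitary groups take the face of the partition with one part, which exists by Lemma \ref{l:AB}(1). For the exceptional types $G_2$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$, $E_7$, $E_8$ take $\Phi_3$, $\Phi_1\Phi_2\Phi_3$, $\Phi_1\Phi_2\Phi_3$, $\Phi_3\Phi_{12}$, $\Phi_6\Phi_{12}$, $\Phi_1\Phi_9$, $\Phi_3\Phi_9$ respectively. All these polynomials have a nonzero linear term.

For the remaining types, of rank $n\geqslant3$, put $Q_k=\prod(x^{2^i}+1)$, where $k=\sum2^i$ is the binary expansion of an even number $k$. If $n$ is odd, one of $(x\pm1)Q_{n-1}$ is among the $P_\mu^X$. If $n$ is even, the classes of $(x^3-1)Q_{n-4}$ form a face to which only $R_2$ can possibly be added. So $(x^3-1)Q_{n-4}$ or $(x^3-1)(x+1)Q_{n-4}$ is among the $P_\mu^X$. This proves the claim, except for $O_8^+$, where we also use $x^4-1$.

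If $S$ has type $S_4$, then the polynomials $P^L_\mu$ must be $x-1$ and $x+1$, and $L$ has type $L_2$, a case already settled. Hence $m=m'$ and $E\simeq F$, and every prime of $\Pi$ has the same index in $L$ and in $S$.

The following table lists the indices of the classes nonadjacent to $R_1$ and, after the semicolon, of those nonadjacent to $R_2$ (see \cite{VV05,VV11}). As before, $n_0$ is the odd one of $n$ and $n-1$, and $\nu(n)$ is $2n$, $n/2$ or $n$ according as $(n)_2$ is $1$, $2$ or larger.
$$
\begin{array}{l|l||l|l}
L_n&n;\ n_0&G_2&3,6;\ 3,6\\
U_n&2n_0;\ \nu(n)&{}^3D_4&12;\ 12\\
S_{2n},\ O_{2n+1},\ n\text{ odd}&2n;\ n&F_4&8,12;\ 8,12\\
S_{2n},\ O_{2n+1},\ O_{2n}^-,\ n\text{ even}&2n;\ 2n&E_6&9,12;\ 9,12\\
O_{2n}^+&2n-2;\ n_0&{}^2E_6&12,18;\ 12,18\\
O_{2n}^-,\ n\text{ odd}&2n;\ 2n-2&E_7&14,18;\ 7,9
\end{array}
$$
For $E_8$ both lists are $15,20,24,30$. For $S$ we must delete the indices divisible by primes of $\Sigma$, and by Lemma \ref{l:AB}(1) both lists remain nonempty. So a deletion can occur only for $E_7$ with $7\in\Sigma$, which leaves $18;9$, or for $E_8$ with $5\in\Sigma$, which leaves $24;24$. In these cases $L$ would be symplectic or orthogonal of rank at least $9$, and $35$ would divide $|W_L|$, which is impossible. Also ${}^3D_4$ differs from the classical groups of rank $6$ in not having the index $4$.

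It follows that if the types of $L$ and $S$ are different, then both belong to one of the sets
\begin{gather*}
\{S_{2n},O_{2n+1}\},\qquad \{S_{2n},O_{2n+1},O_{2n}^-\}\ \text{with $n\geqslant4$ even},\\
\{S_{2n-2},O_{2n-1},O_{2n}^+\}\ \text{with $n\geqslant4$ even}.
\end{gather*}
In each set the orders of the Weyl groups have the same prime divisors, so no index of $S$ is deleted. For even $n\geqslant6$, the set $\{n-2,n+2\}$ is a face of $S_{2n}$, $O_{2n+1}$ and $O_{2n}^+$, but not of $O_{2n}^-$, $S_{2n-2}$ or $O_{2n-1}$. The set $\{1,2,4\}$ is a face of $O_8^+$ but not of $S_6$ or $O_7$. If $L=O_8^-(F)$ and $S$ is $S_8(F)$ or $O_9(F)$, then $R_6$ is adjacent to $p$ in $S$ but not in $L$.

Finally, let $p$ be odd and $n\geqslant3$. Put $e=2n-2$ if $q^{n-1}\equiv1\pmod4$ and $e=n-1$ otherwise. By \cite[Lemma 2.12]{GV},
\begin{equation}\label{e:bc}
2pr\in\omega(S_{2n}(F))\setminus\omega(O_{2n+1}(F))\quad\text{for all }r\in R_e.
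\end{equation}
So the case $L=O_{2n+1}(F)$, $S=S_{2n}(F)$ does not occur either.
\end{proof}

The second half of the next proof adapts that of \cite[Lemma 3.3]{GV}.

\begin{lemma}\label{l:bc}
If $p$ is odd and $L=S_{2n}(F)$, then $S\neq O_{2n+1}(F)$.
\end{lemma}

\begin{proof}
Assume the contrary, and recall that $n\neq2,4$. Suppose that $K\neq1$. For large $q$ there is a finite subgroup $H$ with $HK/K=S(q)$ and $H\cap K\neq1$. Let $V$ be an irreducible constituent, over an algebraically closed field, of a chief factor of $H$ inside $K$. By Premet's theorem \cite{Pre}, a restricted irreducible $\bS$-module has the same weights as the corresponding Weyl module. So each factor in the Steinberg decomposition of $V$ has either the zero weight or the highest weight of the spin module. Both weights vanish on a maximal torus of the subgroup $SL_n$ of a Levi factor. Hence every semisimple element of $SL_n(q)$ has the eigenvalue $1$ on $V$, and $p$ times its order lies in $\omega(G)$, provided this order is odd. Take an element of order $r_n$ if $n$ is odd, $r_{n/2}r_n$ if $(n)_2=2$, and $r_{n/2-1}r_{n/2+1}$ if $4\mid n$, where $r_i\in R_i$. We obtain an order that is not in $\omega(L)$. Thus $K=1$.

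If $G$ contained $\Inndiag S$, then $2$ would be adjacent to all generic primes, contrary to Lemma \ref{l:AB}. So $G\cap\Inndiag S=S$. Let $e$ be as in \eqref{e:bc}. By Zsigmondy's theorem we can choose $r\in R_e$ whose index over the subfield of index $t$ is $te$, for each $t\in\{2,p\}$ such that this subfield exists. If there is a subfield of index $2$, then $e=2n-2$. So in both cases the index $te$ has size greater than $n$, and no field automorphism of order $2$ or $p$ centralizes an element of order $r$. Therefore an element of order $2pr$ in $G$ lies in $S$, contrary to \eqref{e:bc}.
\end{proof}

Thus $S\simeq L$. Suppose that $K\neq1$, and for large $q$ take a finite subgroup $H$ with $HK/K\simeq L(q)$ and $H\cap K\neq1$. Since $K$ is a $p$-group and $\omega(H)\subseteq\omega(L)$, Lemma \ref{l:descent}(2) gives $\omega(H)=\omega(L(q))$. But by \cite[Theorem 3.6]{Survey}, no proper cover of a finite simple group is isospectral to it, unless the simple group is $U_5(2)$, ${}^3D_4(2)$ or $U_3(q)$ for certain primes $q$. So $K=1$ and $L\leqslant G\leqslant\Aut L$.

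Fix $a\in A$, $b\in B$ and $q_0$ with $a,b\in\pi(L(q_0))$. By Lemma \ref{l:AB}(1), $G$ contains no conjugate of a field automorphism of prime order centralizing $L(q_0)$. So every prime of $\pi(G/L)$ divides $6d(L)$ or the degree of $GF(q_0)$. Hence $G/L$ lies in a finite subgroup of $\Out L$ that does not depend on $G$, and there are only finitely many possibilities for $G$.

Finally, write $G=LY$ with $Y$ finite. For large $q$, the group $G_q=L(q)Y$ is almost simple with socle $L(q)$, and $G_q/L(q)\simeq G/L$. No prime $t\in\pi(G/L)$ lies in $\Sigma(F)$, so for large $q$ all the powers of $t$ in $\omega(L)$ lie in $\omega(L(q))$. By Lemma \ref{l:descent}(2),
$$\omega(G_q)=\omega(L(q))\quad\text{for all large }q.$$
An almost simple group isospectral to its socle has a cyclic quotient by the socle \cite[Theorem 1]{GV22}. So $G/L$ is cyclic, and the proof of Theorem \ref{t:main} is complete.

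Conversely, the last displayed condition implies that $\omega(G)=\omega(L)$. So the groups isospectral to $L$ can be read off from the description in the finite case \cite{Survey,GSV}.

\section{Examples of infinite simple groups that are not almost recognizable}

We first show that the condition on the field cannot be omitted at any prime.

\begin{prop}
Let a prime $\ell$ divide $n$, and let $F$ be a locally finite field of characteristic $p>n$ that has no extension of degree $\ell$. Then $L=L_n(F)$ is isospectral to a locally finite group that is not almost simple.
\end{prop}

\begin{proof}
If $n=2$, then every element of $L$ is conjugate into a Borel subgroup, which is therefore isospectral to $L$. Let $n\geqslant3$ and take a generic prime $r\in R_1$. The partition $(n)$ does not give rise to a maximal torus of $L$. So by \cite{But08}, every number in $\omega(L)$ divides, for large $q$, one of the following element orders of $L(q)$: the exponent of a torus whose partition has at least two parts, the number $p(q^{n-2}-1)/d(L)$, or $p$ times the least common multiple of several numbers $q^{a_i}-1$. All of them are divisible by $r$. Hence $L$ is isospectral to its direct product with any elementary abelian $r$-group.
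\end{proof}

The known finite examples for the three excluded families carry over to infinite fields.

\begin{prop}
Let $F$ be a locally finite field with a quadratic extension $F_2$.
\begin{enumerate}
\item The group $O_9(F)$ is isospectral to $V\rtimes\Omega_8^-(F)$, where $V$ is the natural module.
\item If $F$ has characteristic $2$, then $S_8(F)$ is isospectral to $GO_8^-(F)$, and $S_4(F)$ is isospectral to the extension of $SL_2(F_2)$ by the field automorphism of order $2$.
\end{enumerate}
\end{prop}

\begin{proof}
Each group mentioned is the union of the corresponding finite groups over a chain of subfields of $F$ with odd relative degrees. So it suffices to consider a finite field of order $q$. Then (1) is proved in \cite{GS}, and the first assertion of (2) is \cite[Proposition 4.1]{GV}. By Shintani descent, the orders of the elements outside $SL_2(q^2)$ in the last group are twice the numbers in $\omega(SL_2(q))$. So its spectrum consists of the divisors of $q^2\pm1$, $2(q\pm1)$ and $4$, and this is $\omega(S_4(q))$ by \cite{But10}.
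\end{proof}

\end{document}
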